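\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm,hyperref,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pcol}{\mathbb{P}_{\rm col}}
\newcommand{\Pl}{{\rm Pl}_t}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bun}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the coloured corners limit for LLT measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aggarwal, Borodin and Wheeler proved that the Markov kernels attached to the Plancherel-specialized Cauchy identity for rank $n$ LLT polynomials converge to a product of $n$ GUE corners kernels and an explicit transition probability on colour sequences. We give a short proof of their theorem, including the formula for the colour kernel.

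A contour integral for the specialized LLT polynomials is verified from the one-box Pieri rule, using an exchange relation that we check with $2\times2$ matrices. A convexity inequality then bounds the whole Markov kernel by an integrable function, and dominated convergence gives the limit together with the fact that the colour weights sum to one. No fusion, colour merging or orthogonality relations are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

Consider the Schur measure in which one alphabet is fixed and the other is a growing Plancherel specialization. Its rescaled rows converge to the spectrum of the Gaussian Unitary Ensemble (GUE), see Johansson \cite{Joh}. If the letters of the fixed alphabet are added one at a time, one obtains an interlacing array. Its limit is the GUE corners process, studied by Baryshnikov \cite{Bar}, Johansson--Nordenstam \cite{JN} and Okounkov--Reshetikhin \cite{OR}.

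Aggarwal--Borodin--Wheeler \cite{ABW} found out what happens when the Schur polynomials are replaced by the rank $n$ polynomials of Lascoux--Leclerc--Thibon \cite{LLT}. The particles, which now come in $n$ colours, separate into $n$ bundles. The positions in the bundles converge to $n$ independent GUE corners processes, and the colours converge to an independent random colouring with explicit weights. The colourings themselves have since been studied by Gaetz--Gao \cite{GG} and Blitvi\'c--Petrov \cite{BP}.

The proof in \cite{ABW} is the only one we know of. It starts from an integral formula of \cite{ABW21}, whose derivation combines colour merging, fusion, and the orthogonality of the non-symmetric spin Hall--Littlewood functions of Borodin--Wheeler \cite{BW}. Steepest descent gives the limit on interlacing configurations. To see that no mass is lost elsewhere, one must then show that the colour weights sum to one. This is done in \cite[Section 7]{ABW} by evaluating a fused partition function in two ways, and by matching two statistics through an induction on local moves.

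The present text replaces both halves of this argument. We check the required integral directly, by showing that it solves the triangular system of differential equations satisfied by the LLT polynomials. We also run the last step in the opposite direction: an elementary inequality shows that no mass is lost, and the summation identity follows. In addition, we prove that the denominator of the colour kernel never vanishes.

\subsection{LLT polynomials and Markov kernels}

Fix $n\geq1$ and $0<q<1$, and write $[n]_q=1+q+\cdots+q^{n-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. Let $\cS_m$ be the set of {\it coloured compositions} $\mu=(\mu^{(1)}|\cdots|\mu^{(n)})$, where each $\mu^{(i)}=\{\mu^{(i)}_1<\cdots<\mu^{(i)}_m\}$ is a subset of $\mathbb{Z}_{\geq0}$. We view $k\in\mu^{(i)}$ as a particle $(k,i)$ of colour $i$ in column $k$. The sum of all parts is $|\mu|$, and $\Delta\in\cS_m$ is the element with every $\mu^{(i)}$ equal to $\{0,\dots,m-1\}$. Let $\cS_m^+\subset\cS_m$ consist of the elements with positive parts. For $\lambda\in\cS_m^+$, we obtain $0\cup\lambda\in\cS_{m+1}$ by adding a part $0$ of each colour, and $\lambda-1\in\cS_m$ by lowering all parts by one. Put
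\[
\inv(\mu,\lambda)=\sum_{1\leq a<b\leq n}\#\big\{(k,k')\in\mu^{(b)}\times\lambda^{(a)}:k<k'\big\},
\qquad \inv(\mu)=\inv(\mu,\mu).
\]
The number $\inv(\mu)$ is called $2\psi(\mu)$ in \cite{ABW}.

For $\mu,\nu\in\cS_m$, the LLT polynomial $\GG_{\mu/\nu}(x_1,\dots,x_p)$ is the following partition function \cite{CGKM,ABW21}. The lattice has rows $1,\dots,p$ and columns $0,1,2,\dots$, and each edge carries a vector in $\{0,1\}^n$ that records the colours present on it. The particles of $\nu$ enter at the bottom, those of $\mu$ leave at the top, and the side boundaries are empty. A vertex of row $r$ with bottom, left, top and right edges $\bm A,\bm B,\bm C,\bm D$ has weight
\begin{equation}\label{llt}
\bm 1_{\bm A+\bm B=\bm C+\bm D\in\{0,1\}^n}\cdot x_r^{|\bm D|}\,q^{\varphi(\bm D,\bm D)+\varphi(\bm D,\bm C)},
\qquad \varphi(\bm X,\bm Y)=\sum_{a<b}X_aY_b,
\end{equation}
where $|\bm D|$ is the sum of the entries of $\bm D$. Write $\GG_\mu=\GG_{\mu/\Delta}$. This is a symmetric function of degree $d=|\mu|-|\Delta|$, so its Plancherel specialization ($p_1\mapsto t$ and $p_k\mapsto0$ for $k\geq2$) is
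\begin{equation}\label{planch}
\GG_\mu(\Pl)=\frac{t^d}{d!}\,\mathcal N(\mu),\qquad \mathcal N(\mu)=[x_1\cdots x_d]\,\GG_\mu .
\end{equation}
For $t>0$, and for $\nu$ having a part $0$ of each colour, the Markov kernel of interest is
\begin{equation}\label{kernel}
\PP_t(\nu\to\mu)=q^{\inv(\nu)-\inv(\mu)}\,e^{-[n]_qt}\,\GG_{\mu/\nu}(1)\,\frac{\GG_\mu(\Pl)}{\GG_\nu(\Pl)} .
\end{equation}
It satisfies $\sum_\mu\PP_t(\nu\to\mu)=1$. This is a specialization of Lam's Cauchy identity \cite{Lam}; see \cite[Corollary 9.4.1]{ABW21} for the lattice formulation.

\subsection{Colour sequences and partition functions}

Let $M=nm$, and list the particles of $\mu\in\cS_m$ in lexicographic order as $(\ell_1,c_1)<\cdots<(\ell_M,c_M)$. We call $\ell$ the {\it coordinates} and $c$ the {\it colour sequence} of $\mu$. The latter belongs to the set $\cC_m$ of words in which each of $1,\dots,n$ occurs $m$ times. The indices $j$ with $\lceil j/m\rceil=a$ form the $a$-th {\it bundle}, and $x_{\bun a}$ denotes the restriction of a vector $x$ to that bundle. Set
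\begin{equation}\label{scaling}
Q_j=q^{n-\lceil j/m\rceil},\qquad \sigma_j=(Q_jt)^{1/2},\qquad \ell_j=\sigma_j^2+\sigma_jx_j,\qquad \tau=\prod_{a=1}^n(q^{n-a}t)^{1/2}.
\end{equation}
The third equation defines the {\it rescaled coordinates} $x$ of $\mu$. When levels $m$ and $m+1$ occur together, objects at level $m+1$ carry a prime.

Given $c\in\cC_m$ and $c'\in\cC_{m+1}$, merge them by concatenating, for $a=1,\dots,n$, the words
\begin{equation}\label{merge}
c'_{(a-1)(m+1)+1}\ \ c_{(a-1)m+1}\ \ c'_{(a-1)(m+1)+2}\ \ \cdots\ \ c_{am}\ \ c'_{a(m+1)} .
\end{equation}
Call the letters of $c'$ upper and those of $c$ lower. We write $c\prec c'$ if the occurrences of each colour in the merged word alternate: upper, lower, \dots, upper. In that case $\xi(c;c')$ is the number of pairs, consisting of a lower letter $i$ and a colour $b>i$, such that the nearest letter $b$ to the left of this $i$ exists and is upper. These are the relation and the statistic of \cite[Section 1.6]{ABW}.

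Next we attach to $c\in\cC_m$ a partition function $Z_c(y_1,\dots,y_M)$, in which paths travel up and to the left. The lattice has columns $0,\dots,m-1$ and rows $1,\dots,M$, counted from the bottom. Vertical edges carry vectors in $\{0,1\}^n$, and horizontal edges carry a colour or the empty label $0$. All $n$ colours enter at the bottom of every column, the top and right boundaries are empty, and colour $c_r$ leaves row $r$ on the left. A vertex with $\bm A$ at the bottom, $b$ on the right and $d$ on the left must have $\bm C=\bm A+\bm e_b-\bm e_d\in\{0,1\}^n$ on top, where $\bm e_0=0$ and $\bm e_1,\dots,\bm e_n$ are the unit vectors. In row $r$ its weight is given by the middle column of the following table, with $z=y_r$. Here $A_{<i}=\sum_{a<i}A_a$ and $A_{>i}=\sum_{a>i}A_a$, and $i,j$ are nonzero.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
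(b,d) & \text{weight in } Z_c & \text{weight in } g^c_\Delta\\ \hline
(0,0) & 1 & q^{-|\bm A|}\\
(0,i) & q^{A_{<i}} & (1-q^{-1})q^{-A_{>i}}\\
(i,i) & z(-q)^{A_i}q^{A_{<i}} & z(-1)^{A_i}q^{-A_{>i}}\\
(j,0) & z(1-q) & -zq^{-|\bm A|}\\
(j,i),\ i<j & z(1-q)q^{A_{<i}} & z(q^{-1}-1)q^{-A_{>i}}\\
(i,j),\ i<j & 0&0
\end{array}
\end{equation}
The last column is explained in Remark \ref{match}. Finally, define
\begin{equation}\label{pcol}
\gamma(c)=\frac{Z_c(Q)}{(1-q)^{n\binom m2}\,([n]_q!)^{m^2}},
\qquad
\Pcol(c\to c')=\bm 1_{c\prec c'}\,q^{-\xi(c;c')}\,\frac{\gamma(c')}{\gamma(c)} ,
\end{equation}
with $\gamma(\emptyset)=1$.

\begin{rmk}\label{match}
In \cite{ABW} the colour kernel is written in terms of a partition function $g^c_\Delta(m^n;y)$ on the same lattice, taken at spin parameter $s=0$. Distribute its prefactor $(-s)^{|\Delta|}$ by giving a factor $-s$ to each vertex with $b\neq0$. The $M$-weights of \cite[Sections 2.2--2.3]{ABW} then tend, as $s\to0$, to the last column of \eqref{table}. Multiplying that column by $q^{|\bm C|}(1-q^{-1})^{|\bm C|-|\bm A|}$ gives the middle one. Since $M-r$ paths leave the top of row $r$, it follows that $Z_c=q^{\binom{M+1}2}(q-1)^{-M}g^c_\Delta$. Hence
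\[
\Pcol(c\to c')=\bm 1_{c\prec c'}(-1)^nq^{\binom{nm+n+1}2-\binom{nm+1}2-\xi(c;c')}\frac{(1-q)^{nm}}{(q;q)_n^{2m+1}}\,\frac{g^{c'}_\Delta((m+1)^n;Q')}{g^c_\Delta(m^n;Q)},
\]
which is the formula of \cite[Theorem 1.6]{ABW}.
\end{rmk}

\subsection{Main result}

For $x\in\mathbb R^m$ put
\[
V(x)=\prod_{i<j}(x_j-x_i),\qquad I(x)=V(x)\prod_{j=1}^m\phi(x_j),\qquad \phi(w)=(2\pi)^{-1/2}e^{-w^2/2}.
\]
For $x'\in\mathbb R^{m+1}$, the relation $x\prec x'$ means $x'_1<x_1<x'_2<\cdots<x_m<x'_{m+1}$. The GUE corners process is the Markov chain, started from the empty vector, with transition density
\[
\rho_{\rm GUE}(x\to x')=\bm 1_{x\prec x'}\,I(x')/I(x);
\]
see \cite{Bar} or \cite[Theorem 20.1]{Gor}. In particular, $\int\rho_{\rm GUE}(x\to x')\,dx'=1$ for every strictly increasing $x$.

The following statement contains \cite[Theorems 1.4 and 1.6]{ABW}.

\begin{thm}\label{main}
Fix $m\geq0$, a colour sequence $c\in\cC_m$, and a vector $x\in\mathbb R^{nm}$ that is strictly increasing within each bundle. Let $\lambda=\lambda(t)\in\cS_m^+$ have colour sequence $c$, and rescaled coordinates that tend to $x$ as $t\to\infty$. Put
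\[
p(x',c')=\prod_{a=1}^n\rho_{\rm GUE}\big(x_{\bun a}\to x'_{\bun a}\big)\cdot\Pcol(c\to c').
\]

{\bf (a)} One has $\gamma(c)>0$, and $\Pcol(c\to\cdot)$ is a probability distribution on $\cC_{m+1}$.

{\bf (b)} If $\mu$ is sampled from $\PP_t(0\cup\lambda\to\cdot)$, then the joint law of its rescaled coordinates and its colour sequence converges weakly to $p(x',c')\,dx'$.

{\bf (c)} If $\mu(t)\in\cS_{m+1}$ has colour sequence $c'$, and its rescaled coordinates tend to a vector $x'$ with $x_{\bun a}\prec x'_{\bun a}$ for all $a$, then $\tau^{m+1}\,\PP_t(0\cup\lambda\to\mu(t))\to p(x',c')$.
\end{thm}

Now apply \eqref{kernel} $N$ times, starting from $\Delta\in\cS_N$. After $m$ steps only the $m$ largest parts of each colour can have moved; let $\lambda^{[m]}\in\cS_m$ consist of these parts. We recover \cite[Corollaries 1.5 and 1.7]{ABW}.

\begin{cor}\label{joint}
As $t\to\infty$, the rescaled coordinates of $\lambda^{[1]},\dots,\lambda^{[N]}$ converge in law to $n$ independent GUE corners processes, one for each bundle. Jointly, the colour sequences converge to an independent array with distribution
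\[
\bm 1_{c^{[1]}\prec\cdots\prec c^{[N]}}\cdot\gamma\big(c^{[N]}\big)\prod_{m=1}^{N-1}q^{-\xi(c^{[m]};c^{[m+1]})}.
\]
\end{cor}

\subsection{Layout and sources}

Sections \ref{sec:exch} and \ref{sec:int} give direct proofs of two known facts. The first is an exchange relation, usually deduced from the Yang--Baxter equation \cite{BW,ABW21}. We check it after splitting each vertex into single-colour sites, a device due to Brubaker--Buciumas--Bump--Gustafsson \cite{BBBG}. The second is the integral formula used in \cite[Section 6.6]{ABW}. We verify it by means of a free evolution equation with boundary conditions, as in the Bethe ansatz arguments of Sch\"utz \cite{Sch} and Tracy--Widom \cite{TW}. Up to normalization, these boundary conditions are the simplest straightening rules for the $q$-wedges of Kashiwara--Miwa--Stern \cite{KMS}.

Section \ref{sec:asymp} uses the same saddle points as \cite{ABW}, but its estimate is uniform over all coloured compositions. Section \ref{sec:kernel} contains the convexity inequality and completes the proof.

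We quote only the following results: the symmetry and Cauchy identity of the LLT polynomials, which make \eqref{kernel} a Markov kernel in the first place; the GUE corners density; and Frobenius's formula for the number of standard Young tableaux.

\section{Exchange relations}\label{sec:exch}

In this section we determine how $Z_c$ changes when two adjacent letters of $c$ are swapped.

\subsection{The Demazure--Lusztig operator}

Let $\mathfrak s$ interchange two variables $u,v$, and define an operator on polynomials by
\[
T=q-\frac{v-qu}{v-u}(1-\mathfrak s).
\]
It commutes with multiplication by symmetric polynomials, and $T(1)=q$, $T(u)=v$. Since $1,u$ is a basis over the symmetric polynomials, testing on these two elements gives the operator identities
\begin{equation}\label{hecke}
T^2=(q-1)T+q,\qquad TuT=qv .
\end{equation}
Let $\mathcal I$ be the space of products of $v-qu$ with a polynomial symmetric in $u,v$. For any polynomial $f$, the definition of $T$ gives
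\begin{equation}\label{ideal}
Tf-qf\in\mathcal I,\qquad vf-uTf=(v-qu)\,\frac{vf-\mathfrak s(vf)}{v-u}\in\mathcal I .
\end{equation}

\subsection{Row operators}

Split each column of the model \eqref{table} into {\it sites} $1,\dots,n$, where site $i$ records the presence of colour $i$ on the vertical edges. A horizontal line that enters a column from the right first collects a factor $z$ if it is occupied, and then visits the sites $n,n-1,\dots,1$ in turn.

Cut a row at any point. Let $B_h(z)$ be the matrix of weights of the part to the right of the cut, when the cut edge has label $h$. Its rows are indexed by bottom states and its columns by top states. At the right boundary $B_0=1$ and $B_h=0$ for $h\neq0$. Moving the cut across a site $i$ replaces these matrices by
\begin{equation}\label{site}
\hat B_0=B_0+FB_i,\qquad \hat B_i=EB_0+KB_i,\qquad \hat B_a=B_a\ \ (1\leq a<i),\qquad \hat B_b=LB_b\ \ (b>i).
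\end{equation}
Here the matrices
\[
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad F=\begin{pmatrix}0&1-q\\0&0\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\0&-q\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\0&q\end{pmatrix}
\]
act on the occupation number of the new site, and commute with the old $B_h$. Thus the line may drop its particle (through $F$), and may then pick up a smaller colour (through $E$); it gains a factor $q$ whenever it carries a colour past a smaller one. Multiplying over the $n$ sites gives exactly the middle column of \eqref{table}. Therefore $Z_c$ is a matrix element of the product $B_{c_1}(y_1)\cdots B_{c_M}(y_M)$ of complete rows.

\subsection{Commutation relations}

\begin{prop}\label{exchange}
Put $X_{gh}=B_g(u)B_h(v)$. For complete rows, $TX_{aa}=-X_{aa}$ for every colour $a$, and $TX_{ab}=X_{ba}$ for $1\leq a<b\leq n$.
\end{prop}

\begin{proof}
For $0\leq i\leq n$, say that a cut has property $(R_i)$ if, for the order $1\lhd\cdots\lhd i\lhd0\lhd i+1\lhd\cdots\lhd n$,
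\[
TX_{00}=qX_{00},\qquad TX_{hh}=-X_{hh}\ \ (h\neq0),\qquad TX_{gh}=q^{\bm 1_{g=0}}X_{hg}\ \ (g\lhd h).
\]
The right boundary has property $(R_0)$. We show that the factor $z$ turns $(R_0)$ into $(R_n)$, and that site $i$ turns $(R_i)$ into $(R_{i-1})$. Every column then preserves $(R_0)$, which contains the claim. Hats denote the new matrices.

The factor $z$ leaves $X_{00}$ unchanged, and multiplies $X_{gh}$ by the symmetric polynomial $uv$ when $g,h\neq0$. For the remaining pairs, \eqref{hecke} gives
\[
T\hat X_{h0}=TuX_{h0}=q^{-1}TuTX_{0h}=vX_{0h}=\hat X_{0h}.
\]

For site $i$ we use $E^2=F^2=0$, $EK=EL=E$, $KF=LF=F$, $LE=-KE=qE$ and $FL=-FK=qF$. Write $Y=X_{i0}$, so that $X_{0i}=TY$. Then \eqref{site} gives
\begin{align*}
\hat X_{00}&=X_{00}+F(T+1)Y, & \hat X_{0i}&=EX_{00}-qFX_{ii}+\diag\big(T+1-q,\,-qT\big)Y,\\
\hat X_{ii}&=K^2X_{ii}+E(T-q)Y, & \hat X_{i0}&=EX_{00}+FX_{ii}+\diag\big(1,\,(1-q)T-q\big)Y.
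\end{align*}
The quadratic relation in \eqref{hecke} now yields $T\hat X_{00}=q\hat X_{00}$, $T\hat X_{ii}=-\hat X_{ii}$ and $T\hat X_{0i}=q\hat X_{i0}$. For $b>i$ we have
\begin{align*}
\hat X_{0b}&=LX_{0b}+qFX_{ib}, & \hat X_{b0}&=LX_{b0}+FX_{bi},\\
\hat X_{ib}&=EX_{0b}+KLX_{ib}, & \hat X_{bi}&=qEX_{b0}+KLX_{bi},
\end{align*}
so $T\hat X_{0b}=q\hat X_{b0}$ and $T\hat X_{ib}=\hat X_{bi}$. For $1\leq a<i$ and $h\in\{0,i\}$, the matrix $\hat X_{ah}$ is a combination of $X_{a0},X_{ai}$, and $\hat X_{ha}$ is the same combination of $X_{0a},X_{ia}$; hence $T\hat X_{ah}=\hat X_{ha}$. Finally, if $g,h\notin\{0,i\}$, then $X_{gh}$ and $X_{hg}$ are multiplied by the same power of $L$.
\end{proof}

\section{Integral formula for LLT polynomials}\label{sec:int}

In this section we express $\GG_\mu(\Pl)$ as a Laurent coefficient, by showing that both quantities obey the same recursion. We take $m\geq1$.

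\subsection{Pieri recursion}

A row of the model \eqref{llt} has degree one exactly when a single particle moves from $(k,i)$ to a vacant place $(k+1,i)$. Its weight is then $x_rq^\kappa$, where $\kappa$ is the number of colours $b>i$ present in column $k$. So $\mathcal N(\mu)$ is the weighted number of sequences of such steps from $\Delta$ to $\mu$. It is positive, since each colour can be brought into place separately. Removing the last step and using \eqref{planch}, we get
\begin{equation}\label{pieri}
\frac{d}{dt}\GG_\mu(\Pl)=\sum_{\substack{k\geq0,\ 1\leq i\leq n\\ k+1\in\mu^{(i)},\ k\notin\mu^{(i)}}}q^{\#\{b>i\,:\,k\in\mu^{(b)}\}}\;\GG_{\mu_{k,i}}(\Pl),
\qquad \GG_\mu({\rm Pl}_0)=\bm 1_{\mu=\Delta},
\end{equation}
where $\mu_{k,i}$ is $\mu$ with $(k+1,i)$ replaced by $(k,i)$. By induction on $|\mu|$, this system has only one solution.

\subsection{Solution of the recursion}

For $c\in\cC_m$, the function
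\[
\Phi_c(y)=Z_c(y)\prod_{1\leq i<j\leq M}\frac{y_j-y_i}{y_j-qy_i}
\]
is holomorphic on $\Omega=\{y\in(\mathbb C^\times)^M:|y_j|>q|y_i|\text{ for }i<j\}$. Its Laurent series there is $Z_c$ times a power series, with constant term $1$, in the ratios $y_i/y_j$ with $i<j$. Laurent coefficients may be computed by integrating over any torus $\{|y_j|=r_j\}$ contained in $\Omega$, for example the unit torus.

\begin{prop}\label{integral}
If $\mu\in\cS_m$ has coordinates $\ell$ and colour sequence $c$, then
\begin{equation}\label{coef}
\GG_\mu(\Pl)=\big[y_1^{\ell_1}\cdots y_M^{\ell_M}\big]\ \Phi_c(y)\,e^{t(y_1+\cdots+y_M)} .
\end{equation}
\end{prop}

\begin{proof}
Denote the right hand side by $W((\ell_1,c_1),\dots,(\ell_M,c_M))$. It is defined for all $\ell\in\mathbb Z^M$ and $c\in\cC_m$, whether or not the list is sorted, and it vanishes if $\ell_1<0$. We show that on sorted lists it satisfies \eqref{pieri}.

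{\it Straightening.} Take $(u,v)=(y_j,y_{j+1})$. If $Z_c$ is replaced by an element of $\mathcal I$, then the function in \eqref{coef} becomes antisymmetric in $u,v$ on the unit torus. Its coefficients with $\ell_j=\ell_{j+1}$ therefore vanish. Displaying only positions $j$ and $j+1$, Proposition \ref{exchange} and \eqref{ideal} show that $Z_{aa}$, $Z_{ba}-qZ_{ab}$ and $vZ_{ab}-uZ_{ba}$ lie in $\mathcal I$ for $a<b$. Hence, for adjacent entries of the list and $a<b$,
\begin{equation}\label{straight}
\begin{gathered}
W\big((k,a),(k,a)\big)=0,\qquad W\big((k,b),(k,a)\big)=q\,W\big((k,a),(k,b)\big),\\
W\big((k+1,a),(k,b)\big)=W\big((k,b),(k+1,a)\big).
\end{gathered}
\end{equation}
The first rule holds for every colour $a$.

{\it Evolution.} The derivative $dW/dt$ is the sum of the $M$ terms obtained by lowering one $\ell_j$ by one. Start from a sorted list, lower $(k+1,i)$ to $(k,i)$, and sort again by moving this entry to the left. By \eqref{straight}, it passes the entries $(k+1,a)$ with $a<i$ at no cost, and then each entry $(k,b)$ with $b>i$ at the cost of a factor $q$. If $k\in\mu^{(i)}$, it now stands next to a copy of itself, and the term vanishes. If $k=-1$, it stands first, and the term vanishes again. The remaining terms are those of \eqref{pieri}.

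{\it Initial condition.} Each horizontal step between two columns contributes one spectral parameter to $Z_c$. So $Z_c$ and $\Phi_c$ are homogeneous of degree $|\Delta|$, and at $t=0$ the coefficient \eqref{coef} vanishes unless $|\mu|=|\Delta|$, that is, unless $\mu=\Delta$.

Let now $(\ell,c)$ be the data of $\Delta$. It suffices to show that the monomial of $Z_c$ with the lexicographically smallest exponent is $y_1^{\ell_1}\cdots y_M^{\ell_M}$, with coefficient $1$, because the same is then true of $\Phi_c$. Suppose that rows $1,\dots,j-1$ have removed the first $j-1$ particles of $\Delta$ and moved no others. The remaining particles are in columns $\geq\ell_j$, so row $j$ contributes at least $\ell_j$ powers of $y_j$. Equality holds only if it removes $(\ell_j,c_j)$ and moves nothing else. The weight of the row is then exactly $y_j^{\ell_j}$, as no smaller colour is left in column $\ell_j$. Induction on $j$ finishes the proof.
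\end{proof}

\section{Asymptotics}\label{sec:asymp}

In this section we estimate the normalized quantity
\begin{equation}\label{H}
H_t(\mu)=e^{-m[n]_qt}\,Q^\ell\,\GG_\mu(\Pl),\qquad Q^\ell=\prod_{j=1}^MQ_j^{\ell_j},\qquad \mu\in\cS_m,
\end{equation}
and deduce that $\gamma$ is positive. For $m=0$ we have $H_t=\gamma=1$, so assume $m\geq1$.

\subsection{A uniform Gaussian estimate}

\begin{prop}\label{gauss}
Let $x$ and $c$ denote the rescaled coordinates and the colour sequence of $\mu$, and let $\|x\|=\sum_j|x_j|$. Then, as $t\to\infty$,
\[
\sup_{\mu\in\cS_m}\ e^{\|x\|}\,\Big|\,\tau^{\binom{m+1}2}H_t(\mu)-\gamma(c)\prod_{a=1}^nI\big(x_{\bun a}\big)\Big|\longrightarrow0 .
\]
In particular, $\tau^{\binom{m+1}2}H_t(\mu)\leq Ce^{-\|x\|}$ for all $\mu$ and all large $t$, with $C$ depending only on $n,m,q$.
\end{prop}

\begin{proof}
Choose signs $\epsilon_j=\pm1$ with $\epsilon_jx_j=|x_j|$, and compute \eqref{coef} on the torus
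\[
y_j=Q_je^{z_j/\sigma_j},\qquad z_j=\epsilon_j+{\tt i}\theta_j,\qquad |\theta_j|\leq\pi\sigma_j,
\]
where ${\tt i}=\sqrt{-1}$. Since $Q_1\leq\cdots\leq Q_M$, these tori lie in a fixed compact subset of $\Omega$ for large $t$. Using $\sum_jQ_j=m[n]_q$ and $\prod_j\sigma_j=\tau^m$, we obtain
\begin{equation}\label{fourier}
\tau^{\binom{m+1}2}H_t(\mu)=\int_{\mathbb R^M}e^{-\sum_jx_jz_j}\,\Psi_t(\theta)\,\frac{d\theta}{(2\pi)^M},
\end{equation}
where
\[
\Psi_t(\theta)=\tau^{\binom m2}\,\Phi_c(y)\prod_{j=1}^M\bm 1_{|\theta_j|\leq\pi\sigma_j}\exp\Big(\sigma_j^2\big(e^{z_j/\sigma_j}-1-z_j/\sigma_j\big)\Big).
\]

Distribute $\tau^{\binom m2}$ by giving a factor $\sigma_j$ to each pair $i<j$ in a common bundle. For such a pair,
\[
\sigma_j\,\frac{y_j-y_i}{y_j-qy_i}\longrightarrow\frac{z_j-z_i}{1-q},
\]
and the left hand side is bounded by a constant times $|z_j-z_i|$. The other factors of $\Phi_c$ are bounded and tend to their values at $y=Q$. Those coming from pairs in different bundles have the limit
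\[
\prod_{1\leq a<b\leq n}\Big(\frac{1-q^{b-a}}{1-q^{b-a+1}}\Big)^{m^2}=([n]_q!)^{-m^2}.
\]
The $j$-th exponential in $\Psi_t$ tends to $e^{z_j^2/2}$. For $\sigma_j\geq1$, the real part of its exponent is
\[
\sigma_j^2\big(e^{\epsilon_j/\sigma_j}-1-\epsilon_j/\sigma_j\big)-\sigma_j^2e^{\epsilon_j/\sigma_j}\big(1-\cos(\theta_j/\sigma_j)\big)\leq1-\frac{2\theta_j^2}{e\pi^2}.
\]
By dominated convergence, $\Psi_t$ tends in $L^1(\mathbb R^M)$ to $\gamma(c)\prod_aV(z_{\bun a})\prod_je^{z_j^2/2}$.

The function $\Psi_t$ depends on $\mu$ only through the finitely many choices of $(c,\epsilon)$, and $|e^{-\sum_jx_jz_j}|=e^{-\|x\|}$. So replacing $\Psi_t$ by its limit in \eqref{fourier} causes an error $o(1)\,e^{-\|x\|}$, uniformly in $\mu$. To evaluate the resulting integral, note that for $z=\pm1+{\tt i}\theta$ and real $w$,
\[
\int_{\mathbb R}z^k\,e^{z^2/2-wz}\,\frac{d\theta}{2\pi}=\Big(-\frac{d}{dw}\Big)^k\phi(w),
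\]
which is $\phi(w)$ times a monic polynomial of degree $k$. Writing $V(z_{\bun a})$ as a Vandermonde determinant, we see that bundle $a$ contributes $I(x_{\bun a})$.
\end{proof}

\subsection{Positivity}

\begin{prop}\label{positive}
For every $c\in\cC_m$ one has $\gamma(c)>0$.
\end{prop}

\begin{proof}
Fix $x$ strictly increasing within each bundle. Let $\mu$ have colour sequence $c$ and coordinates $\ell_j=\lfloor\sigma_j^2+\sigma_jx_j\rfloor$, which are distinct for large $t$. Let $\mu_0$ have colour sequence $c$ and coordinates $(0,1,\dots,M-1)$.

Consider the sequences of one-particle steps from $\mu_0$ to $\mu$ in which no two particles ever share a column. They have weight $1$, and they correspond to standard Young tableaux with $r=|\mu|-\binom M2$ boxes. By Frobenius's formula there are $r!\,V(\ell)/\prod_j\ell_j!$ of them, so $\mathcal N(\mu)$ is at least $\mathcal N(\mu_0)>0$ times this number. With the constant $\kappa=\binom M2-|\Delta|$, equations \eqref{planch} and \eqref{H} give
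\[
H_t(\mu)\geq\mathcal N(\mu_0)\cdot\frac{t^\kappa\,r!}{(r+\kappa)!}\cdot V(\ell/t)\cdot\prod_{j=1}^M\frac{e^{-\sigma_j^2}\sigma_j^{2\ell_j}}{\ell_j!}.
\]
Since $r\sim m[n]_qt$, the second factor has a positive limit. The third has exact order $\tau^{-\binom m2}$, and the fourth has exact order $\tau^{-m}$ by Stirling's formula. Thus $\tau^{\binom{m+1}2}H_t(\mu)$ stays bounded away from zero. By Proposition \ref{gauss} its limit is $\gamma(c)\prod_aI(x_{\bun a})$, and each $I(x_{\bun a})$ is positive.
\end{proof}

\section{Convergence of Markov kernels}\label{sec:kernel}

In this section we evaluate the remaining factor $\GG_{\mu/0\cup\lambda}(1)$ of \eqref{kernel} for all $\lambda$ and $\mu$, and then pass to the limit.

\subsection{The one-row partition function}

Let $\lambda\in\cS_m^+$ and $\mu\in\cS_{m+1}$ have coordinates $\ell,\ell'$ and colour sequences $c,c'$. By \eqref{llt}, $\GG_{\mu/0\cup\lambda}(1)$ is nonzero exactly when
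\[
\mu^{(i)}_1<\lambda^{(i)}_1\leq\mu^{(i)}_2<\cdots<\lambda^{(i)}_m\leq\mu^{(i)}_{m+1}\qquad\text{for all }i,
\]
a condition we denote by $\lambda\prec\mu$. We say that {\it the coordinates interlace} if $\ell'$ is strictly increasing and
\[
\ell'_{j+a-1}<\ell_j<\ell'_{j+a}\qquad\text{for all }j,\text{ where }a=\lceil j/m\rceil .
\]
The particles of $\lambda$ and $\mu$ then occur from left to right in the order \eqref{merge}, so $\lambda\prec\mu$ is equivalent to $c\prec c'$.

\begin{prop}\label{row}
If $\lambda\prec\mu$, then
\begin{equation}\label{exact}
\PP_t(0\cup\lambda\to\mu)=q^{\delta-\xi}\,\frac{H_t(\mu)}{H_t(\lambda-1)},\qquad \xi=\inv(\mu,\lambda)-\inv(\lambda),
\end{equation}
where $\delta=\delta(\ell,\ell')\geq0$ satisfies
\begin{equation}\label{defect}
\delta\geq\max\big(\ell'_{j+a-1}-\ell_j,\ \ell_j-\ell'_{j+a}\big)\qquad\text{for all }j,\text{ where }a=\lceil j/m\rceil .
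\end{equation}
If moreover the coordinates interlace, then $\delta=0$ and $\xi=\xi(c;c')$.
\end{prop}

\begin{proof}
The row has a single configuration. At the vertex in column $k$, the top edge $\bm C(k)$ is prescribed by $\mu$, and the right edge is
\[
D_i(k)=\#\{k'\in\mu^{(i)}:k'>k\}-\#\{k'\in\lambda^{(i)}:k'>k\}.
\]
We treat the two exponents in \eqref{llt} separately. For the second one,
\begin{equation}\label{DC}
\sum_k\varphi\big(\bm D(k),\bm C(k)\big)=\sum_{i<b}\ \sum_{k\in\mu^{(b)}}D_i(k)=\inv(\mu)-\inv(\mu,\lambda).
\end{equation}
For the first one, put $\alpha_k=\#\{j:\ell_j\leq k\}$, $\beta_k=\#\{j:\ell'_j\leq k\}$ and $h_k=\beta_k-\alpha_k$. Then $|\bm D(k)|=n-h_k$, so $0\leq h_k\leq n$. Writing $w_+=\max(w,0)$, we have
\[
\varphi\big(\bm D(k),\bm D(k)\big)=\binom{n-h_k}2=\sum_{s=1}^{n-1}(s-h_k)_+ .
\]
Define
\begin{equation}\label{delta}
\delta=\sum_{k\geq0}\ \sum_{s=1}^{n-1}\Big[(sm-\alpha_k)_++(s-h_k)_+-\big(s(m+1)-\beta_k\big)_+\Big].
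\end{equation}
We have $\sum_k(sm-\alpha_k)_+=\ell_1+\cdots+\ell_{sm}$, and the sum of this over $s$ is the exponent of $q$ in $Q^\ell$. The same holds at level $m+1$. Therefore
\begin{equation}\label{DD}
q^{\sum_k\varphi(\bm D(k),\bm D(k))}=q^\delta\,(Q')^{\ell'}/Q^\ell .
\end{equation}
Next, $\inv(0\cup\lambda)=\inv(\lambda)+m\binom n2$ and $Q^\ell=q^{m\binom n2}\prod_jQ_j^{\ell_j-1}$. Also $\GG_{0\cup\lambda}=\GG_{\lambda-1}$, because column $0$ is frozen with weight $1$. Substituting these facts, \eqref{DC} and \eqref{DD} into \eqref{kernel} gives \eqref{exact}.

Each bracket in \eqref{delta} has the form $w_++\tilde w_+-(w+\tilde w)_+$, with integers $w=sm-\alpha_k$ and $\tilde w=s-h_k$. It is at least $1$ if $w\tilde w<0$, and it is zero otherwise. In particular $\delta\geq0$. Let $a=\lceil j/m\rceil$.
\begin{itemize}
\item If $\ell_j\leq k<\ell'_{j+a-1}$, then $\alpha_k\geq j>(a-1)m$ and $h_k\leq a-2$. The bracket with $s=a-1$ is positive.
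\item If $\ell'_{j+a}\leq k<\ell_j$, then $\alpha_k\leq j-1<am$ and $h_k\geq a+1$. The bracket with $s=a$ is positive.
\end{itemize}
In both cases $1\leq s\leq n-1$, because $0\leq h_k\leq n$. Summing over $k$ proves \eqref{defect}.

Suppose finally that the coordinates interlace. Then $\alpha_k$ and $\beta_k$ count the lower and upper letters in a prefix of the merged word \eqref{merge}. So for each $k$ there is an $a$ with $(a-1)m\leq\alpha_k\leq am$ and $a-1\leq h_k\leq a$. Both $w$ and $\tilde w$ are nonnegative for $s\geq a$ and nonpositive for $s<a$, whence $\delta=0$. Moreover, $\xi$ is the sum, over lower letters $i$ and colours $b>i$, of the number of upper letters $b$ to the left of this $i$ minus the number of lower ones. As $c\prec c'$, this difference is $1$ if the nearest such letter is upper, and $0$ otherwise. Hence $\xi=\xi(c;c')$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

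Proposition \ref{positive} gives $\gamma>0$, so $\Pcol$ is well defined and nonnegative. By Proposition \ref{gauss},
\[
\tau^{\binom{m+1}2}H_t(\lambda-1)\longrightarrow\gamma(c)\prod_{a=1}^nI\big(x_{\bun a}\big)>0 .
\]
In the situation of {\bf (c)}, the coordinates interlace for large $t$. If $c\not\prec c'$, then the kernel and $p(x',c')$ both vanish. Otherwise we apply \eqref{exact} with $\delta=0$ and $\xi=\xi(c;c')$, and Proposition \ref{gauss} at level $m+1$. Since $\binom{m+2}2-\binom{m+1}2=m+1$, this proves {\bf (c)}.

Now let $\mu\prec$-dominate $\lambda$, that is, let $\mu\in\cS_{m+1}$ be any element with $\lambda\prec\mu$, and let $x'$ be its rescaled coordinates. The exponent $\xi$ in \eqref{exact} is bounded in terms of $n$ and $m$. The same two propositions therefore give, for large $t$,
\begin{equation}\label{bound}
\tau^{m+1}\,\PP_t(0\cup\lambda\to\mu)\leq C\,q^\delta\,e^{-\|x'\|},
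\end{equation}
with $C$ independent of $\mu$ and $t$. For all other $\mu$ the kernel is zero.

For $w\in\mathbb R^{n(m+1)}$ and $c'\in\cC_{m+1}$, let $\mu$ be the coloured composition with coordinates $\ell'_j=\lfloor(\sigma'_j)^2+\sigma'_jw_j\rfloor$ and colour sequence $c'$. Put
\[
p_t(w,c')=\tau^{m+1}\,\PP_t(0\cup\lambda\to\mu),
\]
and put $p_t(w,c')=0$ if there is no such $\mu$. Each $\mu$ corresponds to a box of volume $\tau^{-(m+1)}$, so $p_t$ is a probability density on $\mathbb R^{n(m+1)}\times\cC_{m+1}$. By \eqref{bound}, it is bounded by a constant times $e^{-\|w\|}$.

If $x_{\bun a}\prec w_{\bun a}$ for all $a$, then $p_t(w,c')\to p(w,c')$ by {\bf (c)}. If one of these interlacing inequalities is strictly reversed, then the right hand side of \eqref{defect} is of order $t^{1/2}$ for some $j$, and \eqref{bound} gives $p_t(w,c')\to0=p(w,c')$. The remaining $w$ form a null set. By dominated convergence, $p_t\to p$ in $L^1$. The boxes have diameter tending to zero, so {\bf (b)} follows.

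Finally, $L^1$ convergence preserves the total mass, and each $\rho_{\rm GUE}$ integrates to one. Hence
\[
1=\sum_{c'}\int p(w,c')\,dw=\sum_{c'}\Pcol(c\to c').
\]
This holds for every $c\in\cC_m$, since a suitable $\lambda(t)$ is obtained by taking $\ell_j=\lfloor\sigma_j^2+\sigma_jx_j\rfloor$. This proves {\bf (a)}. \qed

\subsection{Proof of Corollary \ref{joint}}

During step $m+1$ the first $N-m-1$ columns are full and frozen. Deleting them does not change \eqref{kernel}, and brings the step to the form $0\cup\lambda\to\mu$ of Theorem \ref{main}. The coordinates are only translated by a bounded amount, which does not affect their rescaled limits.

Spread the joint law of $\lambda^{[1]},\dots,\lambda^{[N]}$ over boxes, as above. By Theorem \ref{main}{\bf (c)}, at every point that interlaces strictly in each bundle, the resulting density converges to the product of the $N$ limiting kernels. This product is supported on such points, and it has total mass one by Theorem \ref{main}{\bf (a)}. Scheff\'e's lemma gives convergence in $L^1$. The factors $\rho_{\rm GUE}$ form $n$ independent corners processes, and the ratios $\gamma(c^{[m+1]})/\gamma(c^{[m]})$ telescope to $\gamma(c^{[N]})$. \qed

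\end{document}
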